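\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\ga}{\mathfrak a}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\tor}{\mathrm{tors}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Isogeny-torsion graphs over number fields]{A classification of isogeny-torsion graphs of elliptic curves over number fields}
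\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over a number field $K$. Its isogeny-torsion graph records the $K$-isogenies of prime degree within the isogeny class of $E$, together with the torsion subgroup over $K$ of each curve in the class. Chiloyan and Lozano-Robledo showed that $52$ such graphs occur for $K=\Q$. We determine all the graphs that occur as $K$ ranges over all number fields, with or without complex multiplication. We also determine those that occur over fields with a real embedding, or of odd degree, and we prove that exactly $124$ graphs occur over infinitely many quadratic fields.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$. The finite group $E(K)_\tor$ is not an isogeny invariant, and this article describes all the ways in which it can vary in an isogeny class. Following \cite{CLR}, the \emph{isogeny-torsion graph} of $E/K$ has as vertices the curves $E'$ that are $K$-isogenous to $E$, up to $K$-isomorphism. Its edges are the $K$-isogenies of prime degree. An edge is labeled by its degree, and the vertex $E'$ by the isomorphism type of $E'(K)_\tor$. We write $[m]$ for $\Z/m\Z$ and $[m,n]$ for $\Z/m\Z\times\Z/n\Z$.

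\begin{example}\label{ex}
Consider a curve with torsion $[2,2]$, joined by $2$-isogenies to three curves with torsion $[2]$ or $[4]$. Over $\Q$, the label $[4]$ can appear zero, one or two times, but not three \cite{CLR}. We shall see that $([2,2],[4],[4],[4])$ occurs over infinitely many quadratic fields, but over no field of odd degree.
\end{example}

To state the classification, let $\T_p$ be the $(p+1)$-regular tree, with distance $d$. For a set $W$ of vertices, $W^{[r]}$ is the set of vertices at distance at most $r$ from $W$. A \emph{band} is a subtree $W=P^{[\rho]}$, where $P$ is a finite path, possibly a single vertex, and $\rho\ge0$. We call $P$ the \emph{core}, $\rho$ the \emph{radius}, and $\sigma_W(v)=\rho-d(v,P)$ the \emph{depth} of $v$ in $W$. For $j\ge 0$ we have $\sigma_W(v)\ge j$ if and only if $\{v\}^{[j]}\subseteq W$, so these notions depend only on $W$.

\begin{defn}\label{def-adm}
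A \emph{datum at $p$} is a quadruple $(Z,Y,a,\delta)$, where $a,\delta\ge0$ are integers and $Z,Y\subset\T_p$ are bands with $Y\subseteq Z^{[a]}$. Its \emph{graph} is $Z^{[a]}$, with edges labeled $p$ and with the vertex $v$ labeled $[p^{\alpha(v)},p^{\beta(v)}]$, where
\[
\alpha(v)=a-d(v,Z),\qquad \alpha(v)+\beta(v)=2a+\delta-d(v,Y).
\]
The datum is \emph{admissible} if it has one of the following types.
\begin{enumerate}
\item $\delta=0$ and $Z\subseteq Y$. If the core of $Z$ has length at least $2$, then $\sigma_Y=\sigma_Z$ at both of its endpoints.
\item $\delta=1$, and $Z$ is an edge contained in $Y$.
\item $\delta\ge1$, and $Z$ is a path $z_0,\dots,z_k$ with $k\ge\delta$, such that $Y\cap Z=\{z_0,\dots,z_{k-\delta}\}$ and $\sigma_Y(z_0)=0$.
\end{enumerate}
For $p=2$ we impose two more conditions. If $a=0$, then either $Z$ is a single vertex or the type is (2). In type (1), if $Z$ is a path of length at least $2$, then $Y$ is a path.
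\end{defn}

Example \ref{ex} is the case where $p=2$, $a=1$, $\delta=0$ and $Z$ is a vertex. The \emph{product} of labeled graphs is their Cartesian product, with each vertex labeled by the direct sum of the labels of its coordinates. We prove three main theorems.

\begin{thm}\label{thm-all}
A labeled graph is the isogeny-torsion graph of an elliptic curve $E$ over some number field $K$, with $\End_K(E)=\Z$, if and only if it is a product of graphs of admissible data at finitely many distinct primes. The data are determined by the graph, up to automorphisms of the trees $\T_p$ and trivial factors. The graphs with $\End_K(E)\neq\Z$ are exactly the graphs $\Gamma(\OO,\ga)$ of Section \ref{sec-CM}.
\end{thm}

Over fields with few roots of unity the list is much shorter. It consists of graphs $\Gamma(N,M,\varepsilon)$, defined in Section \ref{sec-tables}. Here $N$ is the largest degree of a cyclic isogeny in the class, $M$ divides $N$, and $\varepsilon\in\{00,10,01,11,*\}$.

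\begin{thm}\label{thm-real}
For a labeled graph $\Gamma$, the following are equivalent.
\begin{enumerate}
\item $\Gamma$ is an isogeny-torsion graph over some number field with a real embedding.
\item $\Gamma$ is an isogeny-torsion graph over some number field of odd degree.
\item For every sufficiently large $n$, $\Gamma$ is an isogeny-torsion graph over some number field of degree $n$.
\item $\Gamma=\Gamma(N,M,\varepsilon)$ with $\varepsilon\ne *$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm-quad}
Exactly $124$ isogeny-torsion graphs occur over infinitely many quadratic fields. They are listed in Table \ref{tab-quad}. Each of them occurs over quadratic fields for infinitely many $j$-invariants, except for the two with $N=67$ and $N=163$.
\end{thm}

Chiloyan and Lozano-Robledo \cite{CLR} found the $52$ isogeny-torsion graphs over $\Q$, and Chiloyan \cite{Chi} determined which of them occur for infinitely many $j$-invariants. Barrios, Gonz\'alez-Jim\'enez and Novak \cite{BGN} recently classified the underlying isogeny graphs, without torsion labels, in characteristic $0$ when $\End_K(E)=\Z$. The product decomposition, the fact that the factors are bands, and the restrictions on their radius over a given field are in their paper. Bands also appear in earlier work on orders and subgroups of $2\times 2$ matrices \cite{Tu,AC,BC}. As for the labels, Katz \cite{Katz} determined the largest order of a torsion subgroup in an isogeny class, and further results on the groups in a class are in \cite{FN}. The new ingredient here is Proposition \ref{prop-pair}, which can be viewed as a refinement of Katz's theorem: all the $p$-primary labels are determined by one band and one matrix.

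Theorem \ref{thm-quad} builds on the work of Bars \cite{Bars} and of Jeon, Kim and Schweizer \cite{JK,JKS} on quadratic points. Those of our modular curves that have prime-power level also fall within the scope of the computations of Cerchia and Rakvi \cite{CR}, which we do not use.

Section \ref{sec-tables} contains the tables, and Section \ref{sec-CM} treats complex multiplication. After the preliminaries and lemmas of Sections \ref{sec-prelim} and \ref{sec-lemmas}, we prove Theorems \ref{thm-all}, \ref{thm-real} and \ref{thm-quad} in Sections \ref{sec-all}, \ref{sec-real} and \ref{sec-quad}, respectively.

\begin{remark}
All of the results are unconditional. We do not determine the graphs over a fixed field $K\ne\Q$, or the sporadic graphs that occur over only finitely many quadratic fields. The latter problem includes finding all $N$ for which $X_0(N)$ has a non-cuspidal quadratic point.
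\end{remark}

\section{Tables}\label{sec-tables}

Let $N\ge1$ and $M\mid N$. If $4\nmid N$, we require that $M$ be odd and that $\varepsilon=00$. If $4\mid N$, we require that both $M$ and $N/M$ be even. The graph $\Gamma(N,M,\varepsilon)$ is the product of the following factors.
\begin{itemize}
\item For $p$ odd with $p^k\,\|\,N$ and $p^\delta\,\|\,M$, the factor is a path $z_0,\dots,z_k$, with $z_i$ labeled $[p^{\min(\delta,k-i)}]$.
\item If $2\,\|\,N$, the factor at $2$ is an edge with both ends labeled $[2]$.
\item If $4\mid N$, write $2^{k+2}\,\|\,N$ and $2^{\delta+1}\,\|\,M$, so that $0\le\delta\le k$. The factor at $2$ is the graph of $(Z,Y,1,\delta)$, where $Z$ is a path $z_0,\dots,z_k$. The vertices of $Z^{[1]}$ outside $Z$ are leaves, and $Y$ consists of $z_0,\dots,z_{k-\delta}$ and the leaves given in Table \ref{tab-eps}.
\end{itemize}
When $4\mid N$, only the values of $\varepsilon$ in Table \ref{tab-eps} are allowed. Distinct triples give non-isomorphic graphs.

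We let $G(N,M,\varepsilon)$ be the set of matrices
\[
\begin{pmatrix}1+MA&B\\ NC&t\end{pmatrix}\in\GL_2(\widehat\Z),\qquad A,B,C,t\in\widehat\Z,
\]
which, when $4\mid N$, satisfy the congruences of Table \ref{tab-eps}, where $t=1+2D$. We will see in Section \ref{sec-real} that this is a group with surjective determinant. Its modular curve over $\Q$, which depends only on $\pm G(N,M,\varepsilon)$, is denoted by $X[N,M,\varepsilon]$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|l|l|}
\hline
Range & $\varepsilon$ & Leaves in $Y$ & Congruences modulo $2$\\ \hline\hline
all $\delta,k$ & $00$ & none & none\\ \hline
$\delta<k$ & $10$ & one at $z_0$ & $A\equiv B$\\
$0<\delta<k$ & $01$ & one at $z_{k-\delta}$ & $A\equiv C$\\
$\delta<k$ & $11$ & one at $z_0$, one at $z_{k-\delta}$ & $A\equiv B\equiv C$\\
$1\le\delta\le k-2$ & $*$ & those at $z_1,\dots,z_{k-\delta-1}$ & $A\equiv D$\\ \hline
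$\delta=k$ & $10$ & one at $z_0$ & $A\equiv0$\\
$\delta=k\ge1$ & $11$ & two at $z_0$ & $A\equiv0$, $B+C\equiv D$\\
$\delta=k=0$ & $11$ & two at $z_0$ & $A\equiv0$, $C\equiv D$\\
$\delta=k=0$ & $*$ & all three & $A\equiv0$, $B\equiv C\equiv D$\\ \hline
\end{tabular}
\medskip
\caption{The factor at $2$ when $4\mid N$.}\label{tab-eps}
\end{table}

In Table \ref{tab-quad} we use the set of $55$ integers
\begin{align*}
\mathcal N=\{1,\dots,33\}&\cup\{35,36,37,39,40,41,43,46,47,48,49,50\}\\
&\cup\{53,59,61,65,71,79,83,89,101,131\}.
\end{align*}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{|c|c|l|c|}
\hline
$M$ & $\varepsilon$ & $N$ & Number\\ \hline\hline
$1$ & $00$ & $N\in\mathcal N$ with $4\nmid N$, and $67,163$ & $46$\\
$3$ & $00$ & $3,6,9,15,18,21,27,30,33,39$ & $10$\\
$5$ & $00$ & $5,10,15,25$ & $4$\\
$7$ & $00$ & $7,14,21$ & $3$\\
$9$ & $00$ & $9,18,27$ & $3$\\
$11,13,15$ & $00$ & $N=M$ & $3$\\ \hline
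$2$ & $00$, $10$ & $4,8,12,16,20,24,28,32,36,40,48$ & $22$\\
$2$ & $11$ & $4,8,12,16,20,32$ & $6$\\
$2$ & $*$ & $4$ & $1$\\ \hline
$4$ & $00$ & $8,16,24,32,40,48$ & $6$\\
$4$ & $10$ & $8,16,32$ & $3$\\
$4$ & $01$ & $16,32$ & $2$\\
$4$ & $11$ & $8,16$ & $2$\\
$4$ & $*$ & $32$ & $1$\\ \hline
$6$ & $00$ & $12,24,36,48$ & $4$\\
$6$ & $10$ & $12,24$ & $2$\\
$6$ & $11$ & $12$ & $1$\\ \hline
$8$ & $00$ & $16,32$ & $2$\\
$8$ & $10$ & $16$ & $1$\\
$10,12$ & $00$ & $N=2M$ & $2$\\ \hline
\end{tabular}
\medskip
\caption{The $124$ graphs $\Gamma(N,M,\varepsilon)$ that occur over infinitely many quadratic fields.}\label{tab-quad}
\end{table}

For instance, $\Gamma(4,2,*)$ is the last graph of Example \ref{ex}. The two graphs of type $S$ that are excluded over $\Q$ at the end of \cite{CLR} are $\Gamma(12,2,11)$ and $\Gamma(12,6,11)$.

\section{Graphs in the CM case}\label{sec-CM}

We use the following standard dictionary throughout. Let $G_K$ be the absolute Galois group of $K$, and let $\widehat V=(\varprojlim E[n])\otimes\Q$. The curves $K$-isogenous to $E$ correspond to the $G_K$-stable $\widehat\Z$-lattices $L\subset \widehat V$, modulo $(\End_K(E)\otimes\Q)^\times$. Isogenies of degree $p$ correspond to inclusions of index $p$. The curve attached to $L$ has torsion subgroup $(\widehat V/L)^{G_K}$.

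Let $\OO$ be an order in an imaginary quadratic field $F$. Let $\ga\subseteq \OO$ be a non-zero ideal such that $\OO/\ga$ is a cyclic group and $\ga$ is contained in every ideal of index $2$. The vertices of $\Gamma(\OO,\ga)$ are the homothety classes of lattices $\Lambda\subset F$ with $\OO\Lambda=\Lambda$. Its edges are given by the inclusions of prime index, and $\Lambda$ is labeled by $\{v\in F:\ga v\subseteq\Lambda\}/\Lambda$. Loops and multiple edges are allowed. The next result is a direct consequence of classical CM theory.

\begin{prop}
The isogeny-torsion graphs over number fields with $\End_K(E)\ne\Z$ are exactly the graphs $\Gamma(\OO,\ga)$.
\end{prop}

\begin{proof}
Suppose that $\End_K(E)\otimes\Q=F$. Then $\widehat V\cong F\otimes\widehat\Z$, and $G_K$ acts through an open subgroup $G\subseteq\widehat\OO_F^\times$ \cite[\S4.5]{Serre}. The closed $\widehat\Z$-span of $G$ is $\widehat\OO$ for an order $\OO$, and that of $G-1$ is $\widehat\ga$ for a non-zero ideal $\ga\subseteq\OO$. The group $\OO/\ga$ is generated by $1$, and every unit is congruent to $1$ modulo an ideal of index $2$. Hence $\ga$ is as above, and the dictionary shows that the graph is $\Gamma(\OO,\ga)$.

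Conversely, given $(\OO,\ga)$, put $G=(1+\widehat\ga)\cap\widehat\OO^\times$. In each local factor of $\widehat\OO$, either $\ga$ lies in the maximal ideal, or the residue field is not $\FF_2$. In both cases $G-1$ spans the corresponding factor of $\widehat\ga$. Also $\Z+\ga=\OO$. So it suffices to find a curve with image $\widehat\OO^\times$, and then to pass to the field cut out by $G$.

Take $E$ with CM by $\OO$ over $H=F(j(E))$. Its image $G_0$ satisfies $G_0\OO^\times=\widehat\OO^\times$, by a theorem of Stevenhagen (see \cite{BoCl}). Choose a non-Galois cubic extension $H'/H$ and a prime $\mathfrak q\nmid6$ of $H$ that splits completely in $H'$. Choose $b\in H'$ with valuations $1,0,0$ at the primes above $\mathfrak q$, and let $w=\#\OO^\times$. An abelian subextension of $H'(b^{1/w})/H$ is unramified at one prime above $\mathfrak q$, hence at all of them. It therefore lies in $H'$, and so equals $H$. Since $H(E_\tor)/H$ is abelian, the twist of $E/H'$ by the character of $H'(b^{1/w})/H'$ has image $G_0\OO^\times$.
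\end{proof}

In Sections \ref{sec-lemmas}--\ref{sec-real} we assume that $\End_K(E)=\Z$. This includes the CM curves whose CM field is not contained in $K$.

\section{Preliminaries}\label{sec-prelim}

Here we collect the results from the literature that are needed in Sections \ref{sec-real} and \ref{sec-quad}.

\begin{thm}[Mazur \cite{Mazur}, Kenku \cite{Kenku} and others]\label{thm-MK}
The curve $X_0(N)$ has a non-cuspidal rational point only for $N\le19$ and $N=21,25,27,37,43,67,163$. The curve $X_1(N)$ has none for $N\ge13$.
\end{thm}

\begin{thm}[{Zywina \cite[Theorem 1.1]{Zyw}}]\label{thm-zyw}
Let $\mathcal A$ be an abelian scheme of positive relative dimension over a non-empty open set $U\subseteq\PP^1_\Q$. For all $u$ in a subset of $U(\Q)$ of density $1$, the adelic Galois image of $\mathcal A_u$ has uniformly bounded index in the image of $\pi_1(U)$.
\end{thm}

\begin{thm}[{Momose, David, Banwait--Derickx; see \cite[Proposition 2.1]{BD}}]\label{thm-char}
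Let $\lambda\colon G_K\to\FF_p^\times$ be the character on the kernel of a $p$-isogeny of elliptic curves over a quadratic field $K$. If $q\ne p$ is inert in $K$, then $\lambda^{12}(\mathrm{Frob}_{q\OO_K})\equiv q^s \pmod p$ for some $0\le s\le24$.
\end{thm}

\begin{thm}[{Harris--Silverman \cite{HS}; see \cite[Theorem 2.14]{Bars2}}]\label{thm-HS}
A curve over $\Q$ of genus at least $2$ has infinitely many quadratic points if and only if it has a map of degree $2$, over $\Q$, to $\PP^1$ or to an elliptic curve of positive rank.
\end{thm}

For $M\mid N$, let $X[N,M]$ be the intermediate modular curve $X_\Delta(N)$ with $\Delta=\{t:t\equiv\pm1\bmod M\}$. It equals $X_0(N)$ if $\varphi(M)\le2$. Without loss of generality, $M$ is odd if $4\nmid N$ and even if $4\mid N$.

\begin{thm}[Bars \cite{Bars}, Jeon--Kim \cite{JK}, Jeon--Kim--Schweizer \cite{JKS}]\label{thm-bars}
The curve $X_0(N)$ has infinitely many quadratic points if and only if $N\in\mathcal N$. If $\varphi(M)>2$, then $X[N,M]$ has infinitely many quadratic points if and only if it has genus at most $1$ or is hyperelliptic. This happens exactly for the pairs with $M\geq 5$ odd in Table \ref{tab-quad}, and for
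\[
(N,M)=(8,8),\ (16,8),\ (32,8),\ (20,10),\ (12,12),\ (24,12),\ (16,16).
\]
All of these curves have a map of degree $2$ to $\PP^1_\Q$, except for $X_0(N)$ with $N=43$, $53$, $61$, $65$, $79$, $83$, $89$, $101$, $131$.
\end{thm}

We also use the following facts. The curves $X_0(56)$, $X_0(72)$ and $X_0(80)$ are not hyperelliptic \cite{Ogg}. The curves $X_0(160)$ and $X_0(192)$ have finitely many quartic points \cite{DO}. By Cremona's tables \cite{Cre}:
\begin{itemize}
\item elliptic curves over $\Q$ of conductor dividing $64$, $80$, $96$ or $144$ have rank $0$;
\item the only class of positive rank and conductor dividing $112$ is \texttt{112a}, and its twist by $-1$ is \texttt{56b}, which has modular degree $4$;
\item the curve \texttt{128a1} has rank and analytic rank $1$, and modular degree $4$.
\end{itemize}

Finally, we recall the Castelnuovo--Severi inequality. Suppose that a curve of genus $g$ has maps of degrees $d_1,d_2$ to curves of genera $g_1,g_2$, and that they do not factor through a common map of degree greater than $1$. Then $g\le d_1g_1+d_2g_2+(d_1-1)(d_2-1)$.

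\section{Lemmas}\label{sec-lemmas}

Fix a prime $p$ and a two-dimensional $\Q_p$-vector space $V$. We identify $\T_p$ with the tree of homothety classes $[L]$ of lattices in $V$ \cite{Trees}. The neighbors of $[L]$ correspond to the lines in $L/pL$. Every doubly infinite path, or \emph{apartment}, consists of the classes of the lattices
\[
L_i=\langle p^{-i}e_1,e_2\rangle,\qquad i\in\Z,
\]
for a suitable basis $e_1,e_2$, which we call \emph{adapted}.

The \emph{branch} of a set $J\subseteq\End(V)$ is $\br(J)=\{[L]:JL\subseteq L\}$. It is convex, since sums and multiples of stable lattices are stable. It contains $\{[L]\}^{[j]}$ if and only if $J\subseteq\Z_p+p^j\End(L)$. For a band $W$, we put $\OO_W=\bigcap_{[L]\in W}\End(L)$. The first lemma is essentially known \cite{Tu,AC,BC}, and we include its short proof.

\begin{lemma}\label{lem-branch}
Suppose that $W=\br(J)$ is not empty.
\begin{enumerate}
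\item For $j\ge0$, we have $\br(p^jJ)=W^{[j]}$.
\item If $1\in J$, then $\{w\in V:Jw\subseteq L\}$ is the sublattice of $L$ of index $p^{d([L],W)}$ whose class is the vertex of $W$ nearest to $[L]$.
\item If $J$ spans $\End(V)$ over $\Q_p$, then $W$ is a band.
\end{enumerate}
Moreover, every band $W$ satisfies $\br(\OO_W)=W$.
\end{lemma}

\begin{proof}
(1) Let $e=d([L],W)$. There is a $J$-stable lattice $L'\supseteq L$ with $L'/L$ cyclic of order $p^e$, so $p^eJL\subseteq L$. Conversely, suppose that $p^jJL\subseteq L$. Each $z\in J$ is integral, so $L+zL$ is $z$-stable. It lies between $L$ and $p^{-j}L$, so $d([L],\br(z))\le j$. By convexity, the path from $[L]$ to a vertex of $W$ enters every $\br(z)$ within $j$ steps and stays there. Hence $e\le j$.

(2) With $L'$ as above, we have $L\subseteq JL\subseteq L'$, and (1) forces $JL=L'$. Thus $JL$ is $J$-stable for every lattice $L$. Apply this to the lattice $L^\flat=\{w:Jw\subseteq L\}$. Since $JL^\flat$ is stable and lies in $L$, it lies in $L^\flat$. So $L^\flat$ is the largest stable sublattice of $L$. Every stable sublattice has index at least $p^e$, and the nearest vertex of $W$ gives one of index exactly $p^e$.

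(3) The $\Z_p$-algebra $R$ generated by $J$ is an order. It contains $p^m\End(L)$ for some $m$ and $L$, so $W$ is finite by (1). Choose $\rho$ maximal such that $R\subseteq\Z_p+p^\rho\End(L)$ for some $L$, and write $R=\Z_p+p^\rho J'$ with $J'\subseteq\End(L)$. Then $W=\br(J')^{[\rho]}$. By maximality, $J'$ is not scalar modulo $p$ at any vertex of its branch, so it has at most two common eigenlines there. Thus $\br(J')$ is a path.

For the last statement, let $W=P^{[\rho]}$, with $P$ of length $k$. In an adapted basis, $\OO_P=\sm{\Z_p}{\Z_p}{p^k\Z_p}{\Z_p}$, whose branch is $P$. By (1) we have $p^\rho\OO_P\subseteq\OO_W$, and so $\br(\OO_W)\subseteq W$. The other inclusion is clear.
\end{proof}

Now let $Y$ be a band and let $x\in\GL(V)$. Put $n=v_p(\det x)$, and let $\theta$ be the automorphism of $\T_p$ induced by $x^{-1}$. For a vertex $v=[L]$, let $\pi v$ be the nearest vertex of $Y$. Let $L^\flat\subseteq L$ be the sublattice of index $p^{d(v,Y)}$ in the class $\pi v$, and put
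\[
L^+=x^{-1}L^\flat .
\]
Let $p^{\alpha(v)},p^{\beta(v)}$ be the elementary divisors of $L$ with respect to $L^+$, where $\alpha(v)\le\beta(v)$. Then $\alpha(v)+\beta(v)=n-d(v,Y)$ and $\beta(v)-\alpha(v)=d(v,\theta\pi v)$. Writing $[y,y']$ for the path from $y$ to $y'$, we obtain
\begin{equation}\label{eq-alpha}
2\alpha(v)=n-d(\pi v,\theta\pi v)-2\,d\bigl(v,[\pi v,\theta\pi v]\bigr).
\end{equation}
Let $a$ be the maximum of $\alpha$, let $Z$ be the set where it is attained, and put $\delta=n-2a$. By \eqref{eq-alpha},
\begin{equation}\label{eq-Z}
\delta=\min_{y\in Y}d(y,\theta y),\qquad
Z=\{v: d(\pi v,\theta\pi v)=\delta,\ v\in[\pi v,\theta\pi v]\}.
\end{equation}
We say that $(Y,x)$ \emph{gives} $(Z,Y,a,\delta)$.

\begin{lemma}\label{lem-Z}
The set $Z$ is a band, and $\alpha(v)=a-d(v,Z)$ for all $v$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-branch}(2), we have $L^+=\{w:\OO_Yxw\subseteq L\}$. Hence $\alpha(v)\ge j$ if and only if $\OO_Yx\subseteq p^j\End(L)$. In particular $Z=\br(p^{-a}\OO_Yx)$, and parts (1) and (3) of Lemma \ref{lem-branch} apply.
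\end{proof}

Let $G\subset\GL(V)$ be a compact group that spans $\End(V)$. The \emph{graph of $G$} is $\br(G)$, with $[L]$ labeled by $(V/L)^G$. It depends only on the $\Z_p$-span $I$ of $G-1$, since $(V/L)^G=\{w:Iw\subseteq L\}/L$. The module $I$ is closed under multiplication. It has rank $4$, because $I\otimes\Q_p$ is a non-zero two-sided ideal of $\End(V)$.

\begin{prop}\label{prop-pair}
Let $x\in I$ have determinant of minimal valuation. Then $Y=\br(Ix^{-1})$ is a band, and $I\subseteq\OO_Yx$. The pair $(Y,x)$ gives a datum whose graph is the graph of $G$.
\end{prop}

\begin{proof}
The lattice $J=Ix^{-1}$ contains $1$, and $\det$ takes integral values on it. Hence the form $b(z,z')=\det(z+z')-\det z-\det z'$ and the trace $\tr z=b(z,1)$ are integral on $J$. By the Cayley--Hamilton theorem, the elements
\[
z^2=\tr(z)z-\det z,\qquad zz'+z'z=\tr(z)z'+\tr(z')z-b(z,z')
\]
lie in $J$ for all $z,z'\in J$. The ring generated by $J$ is therefore spanned by the finitely many ordered square-free monomials in a basis of $J$. So it stabilizes a lattice, and $Y$ is a band by Lemma \ref{lem-branch}(3).

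By Lemma \ref{lem-branch}(2), we have $\{w:Iw\subseteq L\}=L^+$ for every lattice $L$. Thus $v=[L]$ is $G$-stable if and only if $\alpha(v)\ge0$, and then its label is $[p^{\alpha(v)},p^{\beta(v)}]$. Lemma \ref{lem-Z} now gives $a\ge0$, $\br(G)=Z^{[a]}$, and the formulas of Definition \ref{def-adm}. Finally, $\det x=\tr(x)x-x^2$ lies in $I$, so $x=\tr(x)-\det(x)x^{-1}$ lies in $J$. Hence $I=Jx\subseteq\OO_Y$, that is, $Y\subseteq Z^{[a]}$.
\end{proof}

\section{The possible isogeny-torsion graphs}\label{sec-all}

We first show that the data of Proposition \ref{prop-pair} are admissible, and then that all admissible data occur.

Recall from \cite[I.6.4]{Trees} that $\theta$ fixes a vertex, inverts an edge, or translates an apartment. Let $\mu$ be the fixed subtree, the midpoint of the edge, or the apartment, respectively. Let $\tau$ be the translation length, which is $0$ in the first two cases. Then $d(y,\theta y)=\tau+2d(y,\mu)$, and $[y,\theta y]$ passes through the point of $\mu$ nearest to $y$. We write $\Pi_m=\sm01{p^m}0$. In an adapted basis, this matrix exchanges $[L_i]$ and $[L_{m-i}]$.

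\begin{prop}\label{prop-nec}
The datum of Proposition \ref{prop-pair} is admissible. If it has type (2), then $\det(1+y)\equiv1\pmod{p^{a+1}}$ for all $y\in\OO_Yx$.
\end{prop}

\begin{proof}
Suppose first that $\delta>0$, so that $\theta$ fixes no vertex of $Y$. We read off $Z$ from \eqref{eq-Z}.
\begin{itemize}
\item If $Y$ does not meet $\mu$, then the minimum in \eqref{eq-Z} is attained only at the vertex $z_0\in Y$ nearest to $\mu$. The path $[z_0,\theta z_0]$ leaves $Y$ at its first step, and it equals $Z$. This is type (3) with $k=\delta$.
\item If $Y$ meets $\mu$ and $\theta$ is a translation, number the apartment so that $\theta z_i=z_{i+\delta}$ and $Y\cap\mu=\{z_0,\dots,z_{k-\delta}\}$. Then $Z=\{z_0,\dots,z_k\}$ and $z_{-1}\notin Y$. This is type (3).
\item If $\theta$ inverts an edge of $Y$, then $\delta=1$ and $Z$ is that edge. This is type (2). In an adapted basis we have $\OO_Yx\subseteq p^a\OO_Z\Pi_1$. Every element of this set has trace and determinant divisible by $p^{a+1}$.
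\end{itemize}

Now suppose that $\delta=0$. Then $x=p^au$, where $\det u$ is a unit, and $Z=Y\cap U$ with $U=\br(u)$. For $v\in U$, let $\sigma_U(v)\le\infty$ be the radius of the largest ball about $v$ contained in $U$. Then $\sigma_Z=\min(\sigma_Y,\sigma_U)$ on $Z$.

Let $Z$ have radius $\rho$ and core $c_0,\dots,c_k$, with $k\ge2$. Write $u=\lambda+p^\rho u_0$, with $\lambda\in\Z_p$ and $c_0\in\br(u_0)$. Two integral matrices that differ by a scalar differ by an element of $\Z_p$. It follows that $\br(u_0)$ is the set where $\sigma_U\ge\rho$.

Suppose for a contradiction that $\sigma_Y(c_0)>\rho$. Then $\sigma_Y\ge\rho$ at all neighbors of $c_0$, so $c_1$ is the only one that lies in $\br(u_0)$. Hence $u_0$ has a repeated eigenvalue modulo $p$. At $c_1$ it has two eigenlines, so it is scalar modulo $p$ there. Thus $\sigma_U(c_1)>\rho$, which forces $\sigma_Y(c_1)=\rho$. But once the depth in a band decreases along a path, it keeps decreasing. So $\sigma_Y(c_2)<\rho$, a contradiction. The same argument applies to $c_k$, and the datum has type (1).

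It remains to check the extra conditions for $p=2$. An element of $\GL_2(\FF_2)$ that fixes two lines is the identity. If $a=0$, then $G$ is not trivial modulo $2$ at any vertex, so $\br(G)$ is a vertex or an edge. In the second case both ends have a point of order $2$, which forces type (2). Finally, suppose that $\delta=0$ and that $Z$ is a path $c_0,\dots,c_k$ with $k\ge2$. Then $u$ is the identity modulo $2$ at $c_1$, so $\sigma_Y(c_1)=0=\sigma_Y(c_0)$. Adjacent vertices of equal depth lie in the core, so $Y$ has radius $0$.
\end{proof}

\begin{prop}\label{prop-suf}
Every admissible datum $(Z,Y,a,\delta)$ is given by a pair $(Y,x)$. Its graph is the graph of the compact open group $G=(1+\OO_Yx)\cap\OO_Y^\times$.
\end{prop}

\begin{proof}
We construct $x$, using \eqref{eq-Z} in each case.

\emph{Type (1).} We take $x=p^au$, where $\det u$ is a unit and $Y\cap\br(u)=Z$. Let $Z$ have radius $\rho$ and core $P$ of length $k$. We put $u=1+p^\rho u_0$, so that $\br(u)=\br(u_0)^{[\rho]}$. If $k=0$, let $u_0$ be irreducible modulo $p$ at $P$. If $k=1$, let $u_0=\Pi_1$. In both cases $\br(u)=Z$.

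If $k\ge2$, extend $P$ to an apartment along which $\sigma_Y$ decreases beyond both ends of $P$, and let $u_0=\sm0001$ in an adapted basis. By Lemma \ref{lem-Z}, $Y\cap\br(u)$ is a band. Its depth attains the maximum value $\rho$ exactly on $P$, so it equals $Z$. This construction fails only if $p=2$ and $\rho=0$, when $\det u$ is not a unit. In that case $Y$ is a path. Let $U$ be the band of radius $\lfloor k/2\rfloor$ whose core is the middle vertex or the middle edge of $Z$. Then $Y\cap U=Z$, and we have already seen that $U=\br(u)$ for a suitable $u$.

\emph{Type (2).} Take $x=p^a\Pi_1$ in a basis adapted to $Z$.

\emph{Type (3).} If $k>\delta$, extend $Z$ to an apartment with $z_{-1}\notin Y$. By convexity, it meets $Y$ in $\{z_0,\dots,z_{k-\delta}\}$. Take $x=p^a\sm{p^\delta}001$. If $k=\delta$, take $x=p^a\Pi_\delta$, which reverses $Z$. Since $z_1\notin Y$, we have $d(y,\theta y)=\delta+2d(y,z_0)$ for $y\in Y$, as required.

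Now put $I=\OO_Yx$. Since $\alpha\ge0$ on $Y$, we have $I\subseteq\OO_Y$. Thus $I$ is a left ideal of $\OO_Y$, and $G$ is the stabilizer of $1\in\OO_Y/I$ in $\OO_Y^\times$. As $L^+=\{w:Iw\subseteq L\}$, it suffices to show that $G-1$ spans $I$.

If $a\ge1$, or in type (2), then $G=1+I$. If $p$ is odd and $\delta\ge1$, then $\det(1\pm y)\equiv1\pm\tr y\pmod p$ for $y\in I$, so one of $1\pm y$ lies in $G$. There remains the case $a=\delta=0$, where $I=\OO_Y$. For $p$ odd, we have $-1\in G$, and for each $y\in\OO_Y$ one of $y,y+1,y+2$ lies in $G$. So $G-1$ spans $\OO_Y$. For $p=2$ we have $G=\GL_2(\Z_2)$, and the claim is clear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
The case $\End_K(E)\ne\Z$ was treated in Section \ref{sec-CM}. If $\End_K(E)=\Z$, then the $p$-adic Galois image $G_p$ spans $\End(V_p(E))$, by Faltings' theorem. By the dictionary of Section \ref{sec-CM}, the isogeny-torsion graph is the product of the graphs of the groups $G_p$. Almost all factors are trivial, since the isogeny class is finite. Each factor comes from an admissible datum, by Propositions \ref{prop-pair} and \ref{prop-nec}.

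Conversely, given admissible data at finitely many primes, let $G_p\subseteq\GL_2(\Z_p)$ be conjugates of the groups of Proposition \ref{prop-suf}. Put $G_p=\GL_2(\Z_p)$ at the other primes. Greicius \cite{Gre} found an elliptic curve over a number field whose adelic image is $\GL_2(\widehat\Z)$. Over a suitable finite extension its image is $\prod_pG_p$, and there it has the desired graph.

Finally, the graph determines the data. The band $Z$ is the set where $\alpha$ takes its maximum $a$, and $Y$ is the set where $\alpha+\beta$ takes its maximum $2a+\delta$. Any isomorphism between finite subtrees of $\T_p$ extends to $\T_p$.
\end{proof}

\section{Graphs over real fields and fields of odd degree}\label{sec-real}

For an odd prime $p$, put $p^*=(-1)^{(p-1)/2}p$.

\begin{prop}\label{prop-few}
Let $E/K$ have $\End_K(E)=\Z$. Suppose that $K$ has a real embedding, or that $K$ contains neither $\sqrt{-1}$ nor $\sqrt{p^*}$ for any odd prime $p$ that labels an edge. Then the graph of $E/K$ is some $\Gamma(N,M,\varepsilon)$, and some curve in the class has Galois image conjugate to a subgroup of $G(N,M,\varepsilon)$. Conversely, each $G(N,M,\varepsilon)$ is a group, and a curve with this image has graph $\Gamma(N,M,\varepsilon)$.
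\end{prop}

\begin{proof}
Let $m$ be $4$ or an odd edge label. Then $\zeta_m\notin K$. Moreover, no curve in the class has scalar image modulo $m$, since a scalar has square determinant and complex conjugation is not scalar. So the factor at $p$ has radius $0$ for $p$ odd, and radius at most $1$ for $p=2$. By Proposition \ref{prop-nec}, type (2) can occur only for $p=2$ and $a=0$, where it is the edge with labels $[2],[2]$.

In the other cases we compute the group of Proposition \ref{prop-suf}, which contains the Galois image, from the formula
\begin{equation}\label{eq-I}
\OO_Yx=\{y: yL^+\subseteq L\text{ for all }[L]\in Y\}.
\end{equation}
For $p$ odd we have $a=0$, the band $Z$ is a path $z_i=[L_i]$ with $0\le i\le k$, and $Y=\{z_0,\dots,z_{k-\delta}\}$. This is the factor described in Section \ref{sec-tables}. Since $L_i^+=L_{i+\delta}$ on $Y$, formula \eqref{eq-I} gives $\OO_Yx=\sm{p^\delta\Z_p}{\Z_p}{p^k\Z_p}{\Z_p}$, as required.

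\emph{The bands at $2$.} If $a=0$, the factor is a vertex or the edge above, and the claims are clear. So let $a=1$. Then $Z$ is a path $z_0,\dots,z_k$, and $Y\cap Z=\{z_0,\dots,z_{k-\delta}\}$. If $Y$ is a path, then up to symmetry it is as in Table \ref{tab-eps}, with $\varepsilon\ne*$.

Otherwise $Y$ has radius $1$, and its core lies in $Z$. In type (3) the core must be $z_1,\dots,z_{k-\delta-1}$, so $\varepsilon=*$. In type (1), admissibility gives $k\le1$, and $k=0$ is again the case $\varepsilon=*$. If $k=1$, then $u=x/2$ fixes an edge and so has even trace, while $\OO_Y$ is scalar modulo $2$ at a vertex of $Z$. Hence $\det(1+y)\equiv1\pmod4$ on $\OO_Yx$, which contradicts $\zeta_4\notin K$.

\emph{The groups at $2$.} Write $z_i=[L_i]$. For $0\le i\le k-\delta$ we have $L_i^+=\frac12L_{i+\delta}$. The conditions \eqref{eq-I} at these vertices say that
\[
y=\begin{pmatrix}2^{\delta+1}A&2B\\2^{k+1}C&2D\end{pmatrix},\qquad A,B,C,D\in\Z_2.
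\]
The induced map $L_i^+/2L_i^+\to L_i/2L_i$ then has matrix
\[
y_i=\begin{pmatrix}A&2^iB\\2^{k-\delta-i}C&D\end{pmatrix}\bmod2 .
\]
At each $[L_i]$, the lines spanned by $(0,1)$, $(1,0)$ and $(1,1)$ correspond to $[L_{i-1}]$, to $[L_{i+1}]$, and to the neighbor off the apartment.

Let $\ell\in Y$ be a leaf at $z_i$. Then $d(\ell,\theta\ell)=\delta+2$, and $\theta\ell\notin\theta(Y\cap Z)=\{z_\delta,\dots,z_k\}$. So $\theta\ell$ is a leaf at $z_{i+\delta}$, different from $\ell$. The condition \eqref{eq-I} at $\ell$ says that $y_i$ maps the line of $\theta\ell$ into the line of $\ell$. We are free to choose which leaves at the two ends of $Z$ lie on the apartment.
\begin{itemize}
\item Let $\delta<k$. For a leaf $\ell\in Y$ at $z_0$, choose $[L_{-1}]=\ell$. Then $y_0$ must send $(1,1)$ to a multiple of $(0,1)$, so $A\equiv B$. For a leaf $\ell'\in Y$ at $z_{k-\delta}$, choose $[L_{k+1}]=\theta\ell'$. Then $y_{k-\delta}$ must send $(1,0)$ to a multiple of $(1,1)$, so $A\equiv C$. For a leaf at $z_i$ with $0<i<k-\delta$, the line of $(1,1)$ must be preserved, so $A\equiv D$.
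\item Let $\delta=k$. For a first leaf $\ell\in Y$, choose $[L_{-1}]=\ell$ and $[L_{k+1}]=\theta\ell$. This gives $A\equiv0$. If $k\ge1$, a second leaf requires that the line of $(1,1)$ be preserved, so $B\equiv C+D$.
\item Let $k=0$, and suppose that $Y$ has two leaves $\ell,\ell'$. If $\theta$ exchanged them, we would get $A\equiv D\equiv0$ and $\zeta_4\in K$. So $\theta$ permutes the three leaves cyclically, and we may assume that $\ell'=\theta\ell$. Then $\ell'$ gives $C\equiv D$. If the third leaf lies in $Y$, it gives $B\equiv D$.
\end{itemize}
In the basis $2e_1,e_2$ of $L_{-1}$, the matrices $1+y$ form the $2$-adic factor of $G(N,M,\varepsilon)$. For the converse, apply the same computation to the matrix $x$ constructed in Proposition \ref{prop-suf}. When $k=0$, that matrix does permute the leaves cyclically.
\end{proof}

\begin{lemma}\label{lem-cusp}
The group $G=G(N,M,\varepsilon)$ has surjective determinant. If $\varepsilon\ne*$, then $X[N,M,\varepsilon]$ has a rational point. If $\varepsilon=*$, then $\pm G$ has no element with eigenvalues $1,-1$, and $X[N,M,\varepsilon]$ has no real point.
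\end{lemma}

\begin{proof}
Let $\varepsilon\ne*$. Then $G$ contains $\sm100t$ for all $t\in\widehat\Z^\times$, except when $\delta=k$ and $\varepsilon=11$. In that case it contains the conjugate group of matrices $\sm10{N(t-1)/2}t$. If $m$ is the level of $G$, then the Tate curve over $\Q((q^{1/m}))$ has $m$-torsion $\Z/m\Z\times\mu_m$. It therefore gives a point of the modular curve over that field, which specializes to a rational point.

Let $\varepsilon=*$. Then $1+MA\equiv1\pmod4$, so $\det g\equiv1+2D\pmod4$ for $g\in G$. Both parities of $D$ occur, and $G$ contains $\sm100t$ for $t\equiv1\pmod4$, so the determinant is surjective. If $\det g=-1$, then $D$ is odd. By Table \ref{tab-eps}, the two terms of $\det(g-1)=2MAD-NBC$ then have different $2$-adic valuations. So $G$, and hence $\pm G$, has no element with eigenvalues $1,-1$. If the modular curve had a real point, it would have a non-cuspidal one with $j\ne0,1728$, and complex conjugation would give such an element.
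\end{proof}

Write $X=X[N,M,\varepsilon]$. An elliptic curve over $\Q(X)$ with invariant $j$ has an image $H$ with $\pm H=\pm G$. Some quadratic twist $\mathcal E$ has image exactly $G$. Indeed, if $-1\notin G$ we twist by the character of $\pm G/G$. If $-1\in G$, we twist by a function with a simple zero at a point of good reduction. The specializations $\mathcal E_P$ have images conjugate to subgroups of $G$.

\begin{lemma}\label{lem-hilbert}
Let $f\colon X\to\PP^1_\Q$ have degree $n$. For all $t$ in a subset of $\Q$ of density $1$, the fiber $f^{-1}(t)$ is a point $P$ of degree $n$, and $\mathcal E_P$ has graph $\Gamma(N,M,\varepsilon)$ over $\Q(P)$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm-zyw} to the Weil restriction of $\mathcal E$ along $f$. Together with Hilbert's irreducibility theorem, it gives a constant $c$ such that, for a set of $t$ of density $1$, the fiber is a point $P$ of degree $n$ and the image of $\mathcal E_P$ has index at most $c$ in $G$. Such a curve has no CM. It has no $p$-isogeny for $p>\max(c,N)$, since a Borel subgroup of $\GL_2(\FF_p)$ has index $p+1$.

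For each of the finitely many remaining primes, let $I_p$ be the span of $G_p-1$. By Nakayama's lemma, a subgroup of $G_p$ gives the same span as soon as it surjects onto $G_p$ modulo a fixed, sufficiently large power of $p$. By Hilbert's theorem again, this holds for a set of $t$ of density $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-real}]
Clearly (3) implies (2), and (2) implies (1). If $K$ has a real embedding, then $\End_K(E)=\Z$, and complex conjugation has eigenvalues $1,-1$. So (1) implies (4), by Proposition \ref{prop-few} and Lemma \ref{lem-cusp}. If (4) holds, then $X[N,M,\varepsilon]$ has a rational point. By Riemann--Roch it has functions of every sufficiently large degree, and Lemma \ref{lem-hilbert} gives (3).
\end{proof}

\section{Graphs over quadratic fields}\label{sec-quad}

The main step towards Theorem \ref{thm-quad} is the following result.

\begin{prop}\label{prop-quad}
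The curve $X[N,M,\varepsilon]$ has infinitely many quadratic points if and only if the triple is in Table \ref{tab-quad} and $N\ne67,163$. These curves have maps of degree $2$ to $\PP^1_\Q$, except for $X[32,2,11]$ and the nine exceptions in Theorem \ref{thm-bars}.
\end{prop}

Since $X[N,M,00]=X[N,M]$, Theorem \ref{thm-bars} settles the case $\varepsilon=00$. In Sections \ref{sec-covers}--\ref{sec-finite} we assume that $4\mid N$ and $\varepsilon\ne00$.

\subsection{Identifications and double covers}\label{sec-covers}
The following facts can be read off from Table \ref{tab-eps}.
\begin{itemize}
\item We have $X[N,2,10]=X_0(N)$. If $\delta=k$, then $X[N,M,10]=X[N,2M]$.
\item The curve $X[N,M,11]$ is a double cover of $X[N,M,10]$.
\item If $k\ge1$, then $X[N,2,11]$ is the cover of $X_0(N)$ defined by $B\equiv C$. The cover defined by $B\equiv C\equiv0$ is isomorphic to $X_0(4N)$. So there is a map $X_0(4N)\to X[N,2,11]$ of degree $2$ over $\Q$.
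\item Whenever $D$ appears in a congruence, we have $\det\equiv1+2D\pmod 4$. So over $\Q(i)$ we may replace $D$ by $0$. In particular, if $k=0$, then $X[N,2,11]\cong X_0(2N)$ and $X[N,2,*]\cong X_0(4N)$ over $\Q(i)$.
\end{itemize}

Since $4\mid N$, our covers of $X_0(N)$ can ramify only at cusps. For each $y\mid N$, the curve $X_0(N)$ has $\varphi(\gcd(y,N/y))$ cusps $r/y$, where we take $r$ odd. Up to sign, the stabilizer of such a cusp is generated by
\[
\begin{pmatrix}1-ryh&r^2h\\-y^2h&1+ryh\end{pmatrix},\qquad h=\frac N{\gcd(y^2,N)},\qquad yh=\operatorname{lcm}(y,N/y).
\]
For this matrix, $B$ is odd if and only if $2v_2(y)\ge v_2(N)$, and $C$ is odd if and only if $2v_2(y)\le v_2(N)$. If $M\mid yh$, then $A\equiv yh/M\pmod 2$. This yields Table \ref{tab-covers}. There, $X'$ is the curve of the group with $N=12$, $M=6$ and the single congruence $A\equiv B$. It has a rational point, because $X[24,6,10]$ covers it.

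\begin{table}[ht]
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|l|c|}
\hline
Double cover & Base & Ramified over & Branch points\\ \hline\hline
$X[N,4,10]$, $N=16,32,48$ & $X_0(N)$ & $8\mid y$ & $2,4,4$\\
$X[N,4,01]$, $N=16,32,48$ & $X_0(N)$ & $8\mid N/y$ & $2,4,4$\\
$X'$ & $X_0(12)$ & $y=4,12$ & $2$\\
$X[N,2,11]$, $N=24,32$ & $X_0(N)$ & all $y$ & $8,8$\\
$X[48,6,10]$ & $X_0(48)$ & $4\mid y$ & $8$\\
$X[32,8,10]$ & $X[32,8]$ & $y=4,16,32$ & $8$\\
$X[32,8,01]$ & $X[32,8]$ & $y=1,2,8$ & $8$\\
$X[16,8,11]$ & $X_1(16)$ & $y=1,16$ & $8$\\ \hline
\end{tabular}
\medskip
\caption{Some double covers.}\label{tab-covers}
\end{table}

Among the bases, $X_0(12)$ and $X_0(16)$ have genus $0$. The curves $X_0(24)$, $X_0(32)$ and $X[32,8]$ have genus $1$, the curve $X_1(16)$ has genus $2$, and $X_0(48)$ has genus $3$.

\subsection{Curves with infinitely many quadratic points}
The curves $X[N,2,10]$ in Table \ref{tab-quad} are covered by Theorem \ref{thm-bars}. So are
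\[
X[8,4,10]=X_1(8),\qquad X[12,6,10]=X_1(12),\qquad X[16,8,10]=X_1(16).
\]
The curves $X[16,4,10]$, $X[16,4,01]$ and $X'$ have genus $0$ and a rational point, so they are isomorphic to $\PP^1_\Q$. The curves $X[32,4,10]$, $X[32,4,01]$ and $X[24,6,10]$ are double covers of these three, respectively. The second of these maps is obtained after conjugating by $\sm2001$.

For $(N,M)=(4,2)$, $(8,2)$, $(12,2)$, $(16,2)$, $(8,4)$, $(16,4)$ and $(12,6)$, the curve $X[N,M,11]$ is a double cover of $X[N,M,10]\cong\PP^1_\Q$. The curve $X[4,2,*]$ is a double cover of $X[4,2,11]$, which is a twist of $X_0(8)$ with a rational point. The curve $X[20,2,11]$ is a twist of the hyperelliptic curve $X_0(40)$, and it has a rational point. The curve $X[32,4,*]$ is a twist of $X[32,8]$, so it has genus $1$. As a double cover of $X_0(32)$, it has a rational divisor of degree $2$. Thus all of these curves have maps of degree $2$ to $\PP^1_\Q$.

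It remains to treat $X[32,2,11]$, which has genus $5$. Let $s$ be the involution of $X_0(128)$ given by translation by $\frac12$, and let $w$ be the Fricke involution. Then $X[32,2,11]=X_0(128)/\langle swsw\rangle$. Let $\phi$ be the parametrization of \texttt{128a1}, of degree $4$, with $\phi(\infty)=0$. Its newform involves only odd powers of $q$, so $\phi\circ s=-\phi$. The newform is invariant under $w$, and $w$ has a fixed point, so $\phi\circ w=\phi$. Hence $\phi$ factors through a map of degree $2$ from $X[32,2,11]$ to an elliptic curve of rank $1$.

\subsection{Curves with finitely many quadratic points}\label{sec-finite}
The curve $X[N,M,\varepsilon]$ covers $X[N,M]$, and it covers $X[N,2M]$ if $\delta=k$. Consider a triple that is neither in Table \ref{tab-quad} nor excluded in this way by Theorem \ref{thm-bars}. After dropping congruences, or replacing $M=6$ by $M=2$, its curve covers the curve of one of the following triples:
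\begin{enumerate}
\item $(20,2,*)$, $(24,2,11)$, $(36,2,11)$, $(16,8,11)$, $(32,8,10)$, $(32,8,01)$, $(48,6,10)$;
\item $(28,2,11)$;
\item $(40,2,11)$, $(48,2,11)$;
\item $(48,4,10)$, $(48,4,01)$, $(32,4,11)$;
\item $(12,2,*)$.
\end{enumerate}

We first bound the conductor of an elliptic curve over $\Q$ that is covered by $X=X[N,M,\varepsilon]$. If $D$ does not appear in the congruences, then the group contains all the matrices with $MA\equiv0\pmod N$ and $B,C$ even. So $X$ is covered by $X_1(4N)$ over $\Q$, and the conductor divides $4N$. For $\varepsilon=10$ or $01$, the same argument gives $2N$ in place of $4N$. If $D$ does appear, then $X$ is covered by $X_1(4N)$ over $\Q(i)$. The elliptic curve or its twist by $-1$ is then a quotient of $J_1(4N)$. Since $16\mid4N$, the conductor again divides $4N$.

We now go through the five cases, with the help of Theorem \ref{thm-HS}.

(1) By Castelnuovo--Severi, a double cover of a curve of positive genus with more than $4$ branch points is not hyperelliptic. By Table \ref{tab-covers}, this applies to five of these curves. The other two are twists of $X_0(80)$ and $X_0(72)$, so they are not hyperelliptic either. All their elliptic quotients have conductor dividing $64$, $80$, $96$ or $144$, and hence have rank $0$.

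(2) This curve is a twist of $X_0(56)$, so it is not hyperelliptic. An elliptic quotient of positive rank lies in the class \texttt{112a}. A map of degree $2$ to it gives a map of degree $2$, over $\Q(i)$, from $X_0(56)$ to a curve in \texttt{56b}. Since \texttt{112a} is not a quotient of $J_0(56)$ over $\Q$, a translate of this map is defined over $\Q$. This is impossible, because \texttt{56b} has modular degree $4$.

(3) Infinitely many quadratic points would lift to infinitely many points of degree $2$ or $4$ on $X_0(160)$ or $X_0(192)$. These curves have only finitely many such points.

(4) The curves $X[48,4,\varepsilon]$ with $\varepsilon=10,01$ have genus $7$, and they map with degree $4$ to $X[16,4,\varepsilon]\cong\PP^1$. The monodromy group is $\operatorname{PSL}_2(\FF_3)$ acting on $\PP^1(\FF_3)$. This action is primitive, so there is no intermediate curve.

The curve $X[32,4,11]$ is a double cover of $X[32,2,11]$, so it has genus at least $9$. It maps with degree $4$ to $X[16,4,10]\cong\PP^1$. This map is totally ramified at the cusp $0$, since $\sm10{16}1^e$ lies in $\pm G(32,4,11)$ only if $4\mid e$. So there is at most one intermediate curve. It is $X[32,4,10]$, which has genus $3$.

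In all three cases, the map of degree $4$ cannot factor through a map of degree $2$ to a curve of genus at most $1$. If a map of the latter kind existed, Castelnuovo--Severi would bound the genus by $5$.

(5) The curve $X=X[12,2,*]$ is a twist of $X_0(48)$, so it has genus $3$. Its elliptic quotients have conductor dividing $48$, and hence rank $0$. Suppose that it has a map of degree $2$ to $\PP^1_\Q$, with involution $\iota$. By Lemma \ref{lem-cusp}, $X$ has no real point. So $\iota P=\overline P$ for every point $P$ above $\PP^1(\mathbb R)$.

Geometrically, $X$ is the $(\Z/2\Z)^2$-cover of $X_0(12)$ defined by $B$ and $C$. The three subgroups of order $2$ are the inertia groups over the pairs of cusps with $y\in\{1,3\}$, $\{2,6\}$ and $\{4,12\}$. The three intermediate curves have genus $1$. Hence the central involution $\iota$ induces a non-trivial involution of $X_0(12)$, which preserves each pair. It has only two fixed points, so it interchanges the two cusps in at least two of the pairs. It therefore equals the Atkin--Lehner involution $w_3$.

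It follows that $w_3Q=\overline Q$ for some non-cuspidal $Q\in X_0(12)(\mathbb C)$. That is, $\gamma z=-\overline z$ for some $z$ in the upper half-plane and some matrix $\gamma=\sm{3r}s{12t}{3u}$ of determinant $3$, with $r,s,t,u\in\Z$. Taking imaginary parts in $3rz+s=-\overline z(12tz+3u)$ gives $r=u$. Then $3r^2-4st=1$, which is impossible modulo $4$.

This proves Proposition \ref{prop-quad}.

\subsection{From quadratic points to graphs}
A point of $X[N,M,\varepsilon]$ may have a larger graph than $\Gamma(N,M,\varepsilon)$. For families over $\PP^1$, Lemma \ref{lem-hilbert} controls this. For families over an elliptic curve we use the following lemma.

\begin{lemma}\label{lem-inert}
Let $E$ be an elliptic curve over a quadratic field $K$.
\begin{enumerate}
\item If $E$ has no CM, then it has good ordinary reduction at infinitely many primes $q$ that are inert in $K$.
\item If $E$ has good ordinary reduction at an inert prime $q$, then the prime degrees of its $K$-isogenies are bounded in terms of $q$ alone.
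\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $r\colon G_K\to\PGL_2(\Q_2)$ be the projective representation, which has Zariski dense image \cite{Serre}. Fix $\gamma\in G_\Q\smallsetminus G_K$. By Goursat's lemma, the Zariski closure of the pairs $(r(g),r(\gamma g\gamma^{-1}))$ is either $\PGL_2\times\PGL_2$, or the graph of conjugation by some $m$. In the second case $m^2=r(\gamma^2)$. We have
\[
r((g\gamma)^2)=r(g)\,r(\gamma g\gamma^{-1})\,r(\gamma^2),
\]
which equals $(r(g)m)^2$ in the second case. In both cases these elements are Zariski dense in $\PGL_2$, so one of them has non-trivial twelfth power. By Chebotarev's theorem, the twelfth power of Frobenius is not a scalar at infinitely many inert primes. At a supersingular prime it is a scalar.

(2) Let $\xi,\overline\xi$ be the eigenvalues of Frobenius at $q$. There are finitely many possibilities for them. If $E$ has a $p$-isogeny with $p\ne q$, then Theorem \ref{thm-char} shows that $p$ divides $(\xi^{12}-q^s)(\overline\xi^{12}-q^s)$ for some $0\le s\le24$. This integer is not zero, since the reduction is ordinary.
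\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-quad}]
\emph{No other graphs occur.} Suppose that $\Gamma$ occurs over infinitely many quadratic fields $K$. If $\End_K(E)\ne\Z$, then $K$ is imaginary of class number one. After discarding finitely many fields, Proposition \ref{prop-few} applies. So $\Gamma=\Gamma(N,M,\varepsilon)$, and $X[N,M,\varepsilon]$ has a non-cuspidal $K$-point for infinitely many $K$. Either it has infinitely many quadratic points, and then the triple is in Table \ref{tab-quad}, or it has a non-cuspidal rational point.

In the second case $N$ is as in Theorem \ref{thm-MK}. For these $N$, the triples missing from Table \ref{tab-quad} are $(12,2,*)$, $(12,6,*)$, $(16,8,11)$, and $(N,N,00)$ with $N\ge17$ odd. The curves of the first two have no real point. The others cover $X_1(N)$ with $N\ge16$, so they have no non-cuspidal rational point.

\emph{The cases $N=67,163$.} These two graphs occur for curves $E/\Q$ \cite{CLR}. Let $K$ be a quadratic field that is ramified at two primes of good reduction of $E$. Then $K$ lies in no field $\Q(E[p^\infty])$. So all the $p$-adic images, and hence the graph, are unchanged over $K$. By Theorem \ref{thm-bars}, these graphs occur for only finitely many $j$-invariants of degree at most $2$.

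\emph{Double covers of $\PP^1$.} For these curves we apply Lemma \ref{lem-hilbert}. The modular curve is geometrically irreducible, so a given quadratic field arises only for a thin set of values of $t$. We therefore obtain infinitely many fields and infinitely many $j$-invariants.

\emph{The ten remaining curves.} Each of these curves $X$ has genus at least $2$ and a map $\phi$ of degree $2$ to an elliptic curve $E'$ of positive rank. By Faltings' theorem, $X$ has finitely many points over each number field. There are also finitely many CM $j$-invariants of degree at most $2$. So we can choose $Q_0\in E'(\Q)$ whose fiber is a quadratic point $P_0$ at which $\mathcal E_{P_0}$ is an elliptic curve without CM. Choose a prime $q$ for $\mathcal E_{P_0}$ as in Lemma \ref{lem-inert}(1).

Since $E'(\Q_q)$ is compact, every $q$-adic neighborhood of $Q_0$ contains infinitely many points $Q\in E'(\Q)$. The map $\phi$ is \'etale at $P_0$. So for $Q$ close enough to $Q_0$, the fiber over $Q$ is a quadratic point $P$, the prime $q$ is inert in $K=\Q(P)$, and $\mathcal E_P$ has good ordinary reduction at $q$. By Lemma \ref{lem-inert}(2), the edge labels of these curves are bounded by a constant $c$.

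After discarding finitely many fields $K$, the graph of $\mathcal E_P$ is some $\Gamma(N',M',\varepsilon')$ with $N\mid N'$. If $N'\ne N$, then $X_0(Np)$ has a non-cuspidal $K$-point for some prime $p\le c$. This point is not rational, by Theorem \ref{thm-MK}, and $Np\notin\mathcal N$. So this happens for only finitely many $K$. Hence some graph $\Gamma(N,M',\varepsilon')$ occurs for infinitely many of the points $P$, and so over infinitely many fields. By the first part of the proof, it is in Table \ref{tab-quad}.

The labels of this graph contain those of $\Gamma(N,M,\varepsilon)$. For the nine odd values of $N$, the table has only one graph. For $N=32$, the graph $\Gamma(32,2,11)$ is the only one that has, at each end of $Z$, a leaf whose label has order greater than $2$. So $(M',\varepsilon')=(M,\varepsilon)$ in all ten cases, and the proof is complete.
\end{proof}

\end{document}
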